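\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sT}{\mathscr{T}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Deligne--Mumford stacks over non-tame toroidal embeddings}
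\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwanari showed that a toroidal embedding with simplicial singularities is the coarse moduli space of a smooth Artin stack, which is Deligne--Mumford under a tameness hypothesis. Whenever there is a toric chart, we construct a smooth Deligne--Mumford stack without that hypothesis, for all levels. More generally, a quotient of a smooth affine variety by a finite group scheme is a quotient of a smooth affine variety by a finite group. We then show that tameness cannot be dropped globally. In every positive characteristic there is a complete toroidal threefold which is Zariski locally a $\ZZ/p$-quotient of a smooth variety, but is not the coarse space of any smooth separated Deligne--Mumford stack.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,U)$ be a \emph{good} toroidal embedding over a field $k$, that is, one which is \'etale locally a simplicial toric variety with its torus. Let $\nn$ be a \emph{level}, that is, a positive integer for each component of $X-U$. Iwanari \cite[Theorem 3.3]{I} constructed a smooth algebraic stack $\sX_{(X,U,\nn)}$ with finite diagonal and coarse moduli space $X$. The coarse moduli map is an isomorphism over $U$, and the complement of $U$ has normal crossings. The stack is Deligne--Mumford if $(X,U,\nn)$ is \emph{tame}, meaning that the levels and the multiplicities of the cones are prime to the characteristic $p$. Otherwise its stabilizers contain $\mu_p$.

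We study whether a smooth Deligne--Mumford stack with these properties exists without tameness. On a toric chart (Definition~\ref{chart}) it always does.

\begin{Main}\label{A}
Let $(X,U,\nn)$ be a good toroidal embedding of any level, over any field of characteristic $p>0$, which has a toric chart. There is a smooth separated Deligne--Mumford stack $\sY$ with a flat morphism $\sY\to\sX_{(X,U,\nn)}$ such that:
\begin{enumerate}
\item $\sY\to X$ is a coarse moduli map and an isomorphism over $U$;
\item $\sY-U$ is a normal crossing divisor, and it is the scheme-theoretic pullback of the boundary of $\sX_{(X,U,\nn)}$;
\item $\sY=[Y/G]$, where $Y$ is a smooth scheme and $G$ is a finite \'etale commutative group scheme.
\end{enumerate}
If the chart is tame, then $\sY=\sX_{(X,U,\nn)}$.
\end{Main}

Charts exist \'etale locally, so every good toroidal embedding has quotient singularities by \'etale groups. This phenomenon is not limited to toroidal singularities or to linearly reductive stabilizers. From now on $k$ is algebraically closed of characteristic $p>0$.

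\begin{Main}\label{B}
Let $X'\to X$ be a finite purely inseparable surjection of degree $p^r$ between normal affine varieties. Suppose that $X'=Y'/G'$, where the finite group $G'$ acts faithfully on a smooth variety $Y'$. Then
\[X=Y/(G'\times(\ZZ/p)^r)\]
for some smooth affine variety $Y$. In particular, the quotient of a smooth affine variety by any finite group scheme is the quotient of a smooth affine variety by a finite group.
\end{Main}

The statement one would most like is Iwanari's Deligne--Mumford assertion, for some stack, with the word ``tame'' deleted. It is false. It stays false even if the stack is allowed to ramify inside $U$.

\begin{Main}\label{C}
\begin{enumerate}
\item There is a projective good toroidal surface $(X,U)$ such that no smooth separated Deligne--Mumford stack with coarse space $X$ is an isomorphism over $U$.
\item For each $n\ge3$ there is a complete good toroidal embedding $(X,U)$ of dimension $n$ such that $X$ is not the coarse space of any smooth separated Deligne--Mumford stack. Zariski locally, $X$ is the quotient of a smooth variety by $\ZZ/p$.
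\end{enumerate}
\end{Main}

Vistoli's construction \cite[2.8]{V} makes a variety with tame quotient singularities the coarse space of a smooth Deligne--Mumford stack. By (2), this fails for wild quotient singularities.

The varieties in (2) are not projective. The next result shows that the same singularities can be harmless on a projective variety.

\begin{Main}\label{D}
Let $(X,U)$ be a quasi-projective good toroidal embedding whose singular locus has dimension at most one, and let $q>1$ be a power of $p$. Suppose that:
\begin{enumerate}
\item the stack $\sX_{(X,U,1)}$ has stabilizer $\mu_q$ over every singular point;
\item some reduced divisor $D\subset X$ is, \'etale locally at every singular point, a single non-Cartier branch of $X-U$.
\end{enumerate}
Then $X$ is the quotient of a smooth scheme by the additive group $\FF_q^2$.
\end{Main}

We do not settle whether \emph{every} quasi-projective good toroidal embedding is the coarse space of a smooth Deligne--Mumford stack, even for surfaces.

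\medskip
\emph{Earlier work.}
Satriano extended Iwanari's theorem to non-simplicial toroidal embeddings, using good moduli spaces, and removed tameness from its universal property \cite{S2}. He also treated finite linearly reductive quotient singularities without a boundary \cite{S1}. These stacks keep their infinitesimal stabilizers. Destackification \cite{BR} removes the singularities but changes the coarse space. Geraschenko and Satriano \cite{GS} wrote quasi-projective toric varieties with tame quotient singularities as finite quotients of smooth varieties.

The closest predecessors of Theorems~\ref{A} and~\ref{B} start from particular actions of $\ZZ/p$ and identify the quotient. Lorenzini and Schr\"oer \cite{LS} obtain $A_{p-1}$ and other surface singularities in this way. Totaro \cite[\S2]{T} gives a sufficient condition for a $\ZZ/p$-quotient to be a $\mu_p$-quotient.

Our positive results use the classical device of perturbing a $p$-th root into an Artin--Schreier root, as in work of Abhyankar and Kedlaya \cite{K}. Theorem~\ref{C} uses Mori's Frobenius and deformation argument \cite{M}, and the toric threefolds of Fujino and Payne \cite{FP}.

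\medskip
Section 1 recalls Iwanari's local model and the branch divisor of a stack. Section 2 is the algebraic part and proves Theorem~\ref{B}. Section 3 proves Theorems~\ref{A} and~\ref{D}, and Section 4 proves Theorem~\ref{C}.

\medskip
\textbf{Notations and Conventions}
\begin{enumerate}
\item Varieties are integral, separated and of finite type over $k$. In \S1.1 and \S3.1 the field $k$ need not be algebraically closed.
\item An extension of discrete valuation rings is \emph{tame} if its ramification index is prime to $p$ and its residue extension is separable.
\end{enumerate}

\section{Toroidal embeddings and ramification of stacks}

\subsection{Toric charts}
Let $\sigma$ be a full-dimensional simplicial cone, with primitive generators $v_1,\dots,v_r$ and dual lattice $M$. Given positive integers $n_1,\dots,n_r$, embed $M$ in $\ZZ^r$ by $m\mapsto(n_i\langle m,v_i\rangle)_i$. Let $H$ be the Cartier dual of $\ZZ^r/M$. Then $X_\sigma=\Aff^r/H$, and Iwanari's stack of level $(n_i)$ is $[\Aff^r/H]$ \cite[\S3.2]{I}.

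\begin{Definition}\label{chart}
A \emph{toric chart} of $(X,U,\nn)$ is a smooth morphism $X\to X_\sigma$ such that $U$ is the preimage of the torus, and the boundary components over the $i$-th invariant divisor all have one level $n_i$.
\end{Definition}

With such a chart, $\sX_{(X,U,\nn)}=X\times_{X_\sigma}[\Aff^r/H]$. Charts exist \'etale locally: project away the torus factor of a local toric model, and shrink.

\subsection{The branch divisor}\label{branch}
Let $\pi:\sY\to X$ be the coarse moduli map of a connected smooth separated Deligne--Mumford stack. \'Etale locally on $X$ we have $\sY=[Y/G]$ with $Y$ smooth and $G$ finite \cite[Lemma 2.2.3]{AV}. Rigidifying along the generic stabilizer \cite[Appendix A]{AOV} preserves smoothness, separatedness and the coarse space. We therefore assume that the generic stabilizer is trivial.

For a prime divisor $E\subset X$, let $e_E$ be the ramification index of the covers $Y\to Y/G$ along $E$, and let $\delta_E$ be the exponent of the different. Then $\delta_E\ge e_E-1$, with equality exactly when the ramification is tame. We have
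\[K_{\sY}=\pi^*(K_X+\Delta),\qquad \Delta=\sum_E\frac{\delta_E}{e_E}E.\]
We call $\Delta$ the \emph{branch divisor}. Its nonzero coefficients are at least $1/2$.

\begin{Lemma}\label{tame}
Let $(X,U)$ be a good toroidal embedding, and let $x$ be a closed point whose cone has multiplicity divisible by $p$. If $\Delta$ is supported on $X-U$ near $x$, then $\pi$ is not tame along some boundary component through $x$.
\end{Lemma}

\begin{proof}
Let $R$ be the strict henselization of $X$ at $x$. Over $R$ the stack is $[\Spec R'/G]$, with $R'$ regular local and $G$ acting faithfully. Taking norms shows that $|G|$ kills the class group of $R$. The order of that group is the multiplicity of the cone, so $p$ divides $|G|$. By purity, $\Spec R'\to\Spec R$ is a $G$-torsor over $U$.

Pull this torsor back along the level-one cover $\Aff^r\to X_\sigma$. The result lives on the complement of a strict normal crossing divisor in a regular strictly local scheme. If $\pi$ were tame, Abhyankar's lemma would show that its monodromy group has order prime to $p$. The separable degree of $\Aff^r\to X_\sigma$ is prime to $p$, so the index of this group in $G$ is also prime to $p$. This is a contradiction.
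\end{proof}

In particular, at such a point no smooth Deligne--Mumford stack can be an isomorphism over the smooth locus of $X$. So that property of $\sX_{(X,U,1)}$ cannot be added to Theorem~\ref{A}.

\section{Artin--Schreier deformations of inseparable covers}

\subsection{Deforming a $p$-th root}
We begin with a form of Eisenstein's lemma on denominators.

\begin{Lemma}\label{eis}
Let $A$ be a finitely generated domain over $k$, and let $0\ne h\in A$. Suppose that $(y_1,\dots,y_n):\Spec A_h\to\Aff^n$ is \'etale. For every finite set $S\subset A_h$, there are an integer $c\ge0$ and a $k$-algebra homomorphism $\Theta:A_h\to A_h[[T]]$ with
\[\Theta(y_1)=y_1+h^cT,\qquad \Theta(a)-a\in h^2T\,A[[T]]\quad(a\in S).\]
\end{Lemma}

\begin{proof}
Write $A_h=k[y][w_1,\dots,w_m]/(P_1,\dots,P_m)$ with $J=(\partial P_i/\partial w_j)$ invertible over $A_h$ \cite[Tag 00U9]{St}. Choose $e$ such that $h^{-e}A$ contains the entries of $J^{-1}$ and the coefficients of the polynomials $P_i(y+\delta,w+\eta)\in A_h[\delta,\eta]$.

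Let $b\ge2e$ and $c=b+2e$. Substitute $\delta=(h^cT,0,\dots,0)$ and $\eta=h^b\eta'$. After multiplication by $h^{-b}J^{-1}$, the system $P(y+\delta,w+\eta)=0$ becomes $\eta'=Q(T,\eta')$. The entries of $Q$ lie in the ideal $(T)+(\eta')^2$ of $A[T,\eta']$. Iteration gives a solution with entries in $TA[[T]]$, and this defines $\Theta$.

Each $a\in S$ is a fixed polynomial in $y$ and $w$. Hence the last condition holds for large $b$.
\end{proof}

\begin{Proposition}\label{deform}
Let $A$ be a finitely generated normal domain over $k$, with fraction field $L$. Let $f\in A$ not be a $p$-th power, and put $\tau=f^{1/p}$. Suppose that the integral closure $A'$ of $A$ in $L(\tau)$ is regular.

Then there is $0\ne h_0\in A$ with the following property. For every nonzero non-unit $h\in h_0A$ and all large $N$, the polynomial
\begin{equation}\label{AS}
s^p-h^{N(p-1)}s-f
\end{equation}
is irreducible over $L$, and the integral closure $B$ of $A$ in the extension it defines is regular.
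\end{Proposition}

\begin{proof}
Since $k$ is perfect, $df\ne0$. Choose $h_0$ so that $A'_{h_0}=A_{h_0}[\tau]$ and $f=y_1$ is part of a system of \'etale coordinates on $\Spec A_{h_0}$. Define $B$ using the \'etale $L$-algebra given by \eqref{AS}. Then $B_h$ is \'etale over $A_h$, hence regular.

Choose generators $u_j=\sum_{i<p}u_{ji}\tau^i$ of the $A$-module $A'$, with $u_{ji}\in A_h$. Apply Lemma~\ref{eis} to a set $S$ containing $h$, the $u_{ji}$, and algebra generators of $A$. Then $\Theta(A)\subset A[[T]]$, and $\Theta(h)=h\,v(T)$ with $v\in1+hTA[[T]]$. Take $N$ with $N(p-1)>c$.

Let $\mathfrak m$ be a maximal ideal of $A$ containing $h$. Let $\widehat A$ be the completion at $\mathfrak m$, and put $\widehat A'=A'\otimes_A\widehat A$. The first is a normal local domain. The second is a regular local ring of rank $p$ over it. The equation
\[\theta=-\tau\,h^{N(p-1)-c}\,v(\theta)^{N(p-1)}\]
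has a solution $\theta\in h\widehat A'$, because its right side is an $h$-adic contraction.

Compose $\Theta$ with $T\mapsto\theta$. We obtain a homomorphism $\varphi:A\to\widehat A'$ which agrees with the inclusion modulo $h$, and so extends to $\widehat A$. The element $\varphi(h)$ is a unit multiple of $h$, and
\begin{equation}\label{root}
\varphi(f)=f+h^c\theta=\tau^p-\varphi(h)^{N(p-1)}\tau .
\end{equation}

The elements $\sum_i\varphi(u_{ji})\tau^i$ lie in $\widehat A'$ and are congruent to the $u_j$ modulo $h$. By completeness they generate $\widehat A'$ as an $\widehat A$-module through $\varphi$. Thus $\varphi$ is finite. It is injective, since the two domains have equal dimension. Moreover $\tau$ generates $\Frac\widehat A'$ over $\varphi(\Frac\widehat A)$.

The Artin--Schreier polynomial \eqref{AS} is either split or irreducible over $\Frac\widehat A$. Suppose it splits. By \eqref{root}, $\varphi$ is then birational, hence an isomorphism. The inclusion $\widehat A\to\widehat A'$ is then surjective modulo $h$, hence surjective. This contradicts the rank being $p$.

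So \eqref{AS} is irreducible over $\Frac\widehat A$, and therefore over $L$. By \eqref{root}, $\varphi$ identifies $\widehat A'$ with the integral closure of $\widehat A$ in the extension defined by \eqref{AS}. Normalization commutes with completion for excellent rings, so $B\otimes_A\widehat A\cong\widehat A'$ is regular.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
Factor the extension of function fields into steps of degree $p$, and normalize $X$ in each. By induction we may assume $r=1$. Write $K=k(X)$ and $k(X')=K(f^{1/p})$, with $f\in k[X]$.

The extension $k(Y')/K$ is normal. Its separable part $L/K$ is Galois with group $G'$, and $k(Y')=L(f^{1/p})$. Apply Proposition~\ref{deform} to the integral closure $A$ of $k[X]$ in $L$. Taking a multiple of the norm of $h_0$, we can choose $h\in k[X]$.

Now \eqref{AS} has coefficients in $K$ and is irreducible over $L$. So $L(s)/K$ is Galois with group $G'\times\ZZ/p$, and $Y=\Spec B$ is the required variety.

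Finally, let a finite group scheme $H$ act on a smooth affine variety $V$. For large $e$, all $p^e$-th powers in $k[V]$ are invariant under the identity component of $H$. Hence $V/H(k)\to V/H$ is a finite purely inseparable surjection of normal varieties, and the first assertion applies. \qed

\section{Deligne--Mumford stacks over a toroidal embedding}

\subsection{Proof of Theorem~\ref{A}}
All assertions are stable under smooth base change, so we may take $X=X_\sigma$. With the notation of \S1.1, write
\[\ZZ^r/M=\Lambda\oplus\bigoplus_{j=1}^s(\ZZ/q_j)\chi_j ,\]
where $|\Lambda|$ is prime to $p$ and the $q_j>1$ are powers of $p$. Accordingly $H=H'\times H_p$, with $H'$ \'etale and $H_p=\prod\mu_{q_j}$.

\medskip
\emph{Construction.}
Choose a monomial $a_j=x^{m_j}$ of weight $\chi_j$ in which every coordinate $x_i$ occurs. This is possible because $M$ has finite index in $\ZZ^r$. Define $Z\subset\Aff^r\times\Aff^s$ by
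\begin{equation}\label{Z}
z_j^{q_j}-a_j^{q_j-1}z_j=1\qquad(1\le j\le s).
\end{equation}
Give $z_j$ the weight $\chi_j$, so that $H$ acts on $Z$. Let $F\subset\mathbb G_a^s$ be the \'etale group scheme defined by $\lambda_j^{q_j}=\lambda_j$. It acts on $Z$ by $z_j\mapsto z_j+\lambda_ja_j$, and this action commutes with $H$.

Each $z_j$ is a unit on $Z$, so $H_p$ acts freely. Put
\[Y=Z/H_p,\qquad G=H'\times F,\qquad \sY=[Y/G]=[Z/(H\times F)].\]
This is a separated Deligne--Mumford stack. The finite flat map $Z\to\Aff^r$ induces a flat map $\sY\to[\Aff^r/H]$, which is the identity when $s=0$.

\medskip
\emph{Coarse moduli space.}
Over $\mathbb G_m^r$ the map $Z\to\Aff^r$ is an $F$-torsor. Hence $Y$ is a $G$-torsor over $U$, and $\sY\to X$ is an isomorphism there. Since $k[Z]$ is finite and free over $k[x]$,
\[k[Z]^F=k[Z]\cap k[x^{\pm1}]=k[x].\]
Therefore $k[Y]^G=k[x]^H=k[X_\sigma]$. This proves (1).

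\medskip
\emph{Smoothness and the boundary.}
Let $\sum_j\epsilon_{ij}\chi_j$ be the $H_p$-weight of $x_i$, with $\epsilon_{ij}\in\ZZ$. Put
\[\xi_i=x_i\prod_jz_j^{-\epsilon_{ij}},\qquad t_j=z_j^{q_j},\qquad g_j=a_j/z_j .\]
Then $k[x,z^{\pm1}]^{H_p}=k[\xi,t^{\pm1}]$, and $g_j$ is $\xi^{m_j}$ times a Laurent monomial in $t$. Taking $H_p$-invariants is exact. So $Y\subset\Aff^r\times\mathbb G_m^s$ is defined by
\[t_j\bigl(1-g_j^{q_j-1}\bigr)=1\qquad(1\le j\le s).\]

Where $\xi_1\cdots\xi_r=0$, the $g_j$ and their $t$-derivatives vanish. The Jacobian matrix with respect to $t$ is therefore the identity, and $\xi:Y\to\Aff^r$ is \'etale at these points. Elsewhere $Y$ is \'etale over $U$.

Thus $Y$ is smooth, and $\xi_1\cdots\xi_r=0$ is a strict normal crossing divisor. On $Z$, the functions $\xi_i$ and $x_i$ differ by a unit. This proves (2) and (3). \qed

\begin{Remark}
The construction is defined over $\FF_p$. By base change it applies to affine simplicial toric varieties over any $\FF_p$-scheme, at any level. The order of $G$ equals that of Iwanari's group $H$.
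\end{Remark}

\subsection{Proof of Theorem~\ref{D}}
On a projective variety, the constant $1$ in \eqref{Z} must be replaced by a section of a line bundle, and the stabilizer survives at its zeros. We therefore use two coupled equations.

Put $\sX=\sX_{(X,U,1)}$ and $n=\dim X$, and let $\Sigma$ be the singular locus of $X$. Near $\Sigma$ the stack is \'etale locally $[\Aff^n/\mu_q]$. Each coordinate has weight zero or weight prime to $p$. The coordinates of weight zero are coordinates on $\Sigma$, and we call the others \emph{normal}. The divisor $D$ is cut out by a normal coordinate.

\medskip
\emph{Construction.}
Let $L$ be $\OO_{\sX}(D)$ twisted by a high power of an ample bundle from $X$. The stabilizers act faithfully on $L$, and $L^q$ descends to a very ample bundle on $X$. Since pushforward to $X$ is exact, we can choose nonzero sections $u,a$ of $L$ such that:
\begin{itemize}
\item $u$ has nonzero linear part in the normal coordinates at the generic points of $\Sigma$;
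\item $a$ vanishes to order at least two in the normal coordinates;
\item the divisors $u=0$ and $a=0$ have no common component.
\end{itemize}
Put $c=u^{q-1}-a^{q-1}$.

Let $\sT$ be the total space of $L\oplus L^{q-1}$, with fibre coordinates $z,w$. Take general sections $b$ of $L^q$ and $b'$ of $L^{q(q-1)}$, from finite-dimensional very ample systems on $X$. Define $Y\subset\sT$ by the vanishing of
\[\Phi_1=z^q-a^{q-1}z-uw-b,\qquad \Phi_2=w^q-c^{q-1}w-b'.\]
The map $Y\to\sX$ is finite and flat. It is generically a torsor under $\FF_q^2$, which acts by
\[(z,w)\mapsto(z+\lambda a+\mu u,\ w+\mu c).\]

Since $\dim\Sigma\le1$, the sections $b,b'$ have no common zero on $\Sigma$. So $Y$ misses the zero section over $\Sigma$, and has trivial stabilizers. It is therefore a scheme finite over $X$. Once $Y$ is known to be smooth, $Y/\FF_q^2\to X$ is finite and birational, hence an isomorphism.

\medskip
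\emph{Smoothness away from $\Sigma$.}
The Jacobian matrix of $(\Phi_1,\Phi_2)$ with respect to $(z,w)$ drops rank only where $ac=0$. It vanishes only where $a=u=0$. Thus its locus of corank $\rho\in\{1,2\}$ has dimension at most $n+2-\rho$.

At a point of this locus the first jets of $b,b'$ are arbitrary. For the point to be singular on $Y$ imposes $2+(n-\rho+1)$ conditions on $(b,b')$. This exceeds $n+2-\rho$, so a general $Y$ is smooth away from $\Sigma$.

\medskip
\emph{Smoothness over $\Sigma$.}
Let $y\in\sT$ lie over a component $\Sigma_0$ of $\Sigma$, off the zero section. Where $z\ne0$, coordinates on $\sT$ are $z^q$, $zw$, a coordinate on $\Sigma_0$ if it is a curve, and the normal coordinates multiplied by suitable powers of $z$. The description where $w\ne0$ is similar.

Functions from $X$ have no linear term in the normal coordinates. So the classes of $d\Phi_1,d\Phi_2$ at $y$, modulo the cotangent space of $\Sigma_0$, do not depend on $(b,b')$. Let $\varrho(y)$ be the rank of this pair of classes. Restricting to the reduced fibre gives $\varrho(y)\ge1$, because $d(z^q)\ne0$ if $z\ne0$, and $d(w^q)\ne0$ if $w\ne0$.

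Since $zw$ is a function on $\sT$, we have $d(z^qw^q)=0$. Hence
\[w^q\,d\Phi_1+z^q\,d\Phi_2\equiv-(w^q+\varepsilon z^q)\,d(uw),\]
where $\varepsilon=1$ if $q=2$ and $\varepsilon=0$ otherwise. At a general $y$ the right side is nonzero and vanishes on the reduced fibre. So $\varrho(y)=2$ there.

Thus the locus $\varrho=1$ has dimension at most $\dim\Sigma_0+1$. For one of its points to be singular on $Y$ imposes $2+\dim\Sigma_0$ conditions on $(b,b')$. A general $Y$ is therefore smooth. \qed

\section{Global obstructions}

In this section $\pi:\sY\to X$ and $\Delta$ are as in \S\ref{branch}. We first bound the negativity of $\Delta$. We then show that certain singularities force $\Delta$ to contain a prescribed subvariety.

\subsection{A lower bound on curves}

\begin{Lemma}\label{mori}
Let $C\cong\PP^1$ be a curve in the smooth locus of $X$, and write $T_X|_C=\bigoplus_{i=1}^n\OO(a_i)$. Then
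\[\Delta\cdot C\ge\sum_i\min(a_i,0).\]
\end{Lemma}

\begin{proof}
Since $\pi$ is proper, there are a smooth projective curve $B$ and a morphism $f:B\to\sY$ such that $\pi f$ maps $B$ onto $C$. Let $d$ be the degree of $\pi f$ and $g$ the genus of $B$. Composing with Frobenius, we can make $d$ arbitrarily large while keeping $g$ fixed.

By \cite[Theorem 1.1]{O}, $\Hom(B,\sY)$ is a Deligne--Mumford stack locally of finite type, and $\Hom(B,X)$ is an algebraic space. We claim that $\Hom(B,\sY)\to\Hom(B,X)$ has finite fibres.

Suppose $\pi f_1=\pi f_2$. Over a strict henselization $R$ of $B$, both maps lift to a local cover $Y$. Two $R$-points of $Y$ with the same image in $Y/G$ are conjugate, because $R$ is a domain. So $f_1$ and $f_2$ are \'etale locally isomorphic. The fibre through $f_1$ therefore injects into $H^1_{\text{\'et}}(B,\operatorname{Aut}f_1)$.

The group scheme $\operatorname{Aut}f_1$ is finite and unramified over the normal curve $B$. As an \'etale sheaf it is represented by the union of its dominant components, which is finite \'etale. The fundamental group of $B$ is topologically finitely generated, so this $H^1$ is finite. This proves the claim.

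Deformations of $f$ are governed by $H^0(B,f^*T_{\sY})$, with obstructions in $H^1(B,f^*T_{\sY})$. Hence
\begin{align*}
-d\,(K_X+\Delta)\cdot C+n(1-g)&\le\dim_f\Hom(B,\sY)\\
&\le h^0\bigl(B,(\pi f)^*T_X\bigr)\le d\sum_i\max(a_i,0)+n .
\end{align*}
Let $d\to\infty$ and use $-K_X\cdot C=\sum a_i$.
\end{proof}

\subsection{A modification which forces ramification}\label{mod}
Let $X_0$ be a smooth variety of dimension two or three, and let $\Gamma\subset X_0$ be a smooth closed subvariety of codimension two. Perform the following steps.
\begin{enumerate}
\item Blow up $\Gamma$, with exceptional divisor $E_1$.
\item Blow up a section of $E_1\to\Gamma$, with exceptional divisor $E_2$.
\item Take the normalized blow-up of the ideal $\OO(-pE_1)+\OO(-E_2)$, with exceptional divisor $E_3$.
\end{enumerate}
We keep the same names for strict transforms. Call the result $X$, and put $E=E_1+E_2+E_3$.

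The last step is a toroidal blow-up of a strict normal crossing pair. So $(X,X-E)$ is a good toroidal embedding, with toric charts Zariski locally. At the generic point of $\Gamma$, in suitable parameters, $X\to X_0$ is the toric modification with consecutive rays
\[(1,0),\quad(2,1),\quad(2p+1,p+1),\quad(1,1),\quad(0,1).\]
The three inner rays correspond to $E_2,E_3,E_1$. The cone of $E_1\cap E_3$ has multiplicity $p$, and the other cones are nonsingular.

\begin{Lemma}\label{force}
For every $\sY$ with coarse space $X$, the divisor $\Delta$ has a non-exceptional component whose image in $X_0$ contains $\Gamma$. The same holds after multiplying $X$, $X_0$ and $\Gamma$ by a projective space.
\end{Lemma}

\begin{proof}
Suppose not. Shrinking $X_0$ around the generic point of $\Gamma$, we may assume that $\Delta$ is supported on $E$. Let $\sE=\sum\sE_i$ be the reduced preimage of $E$, and write $e_i=e_{E_i}$ and $\delta_i=\delta_{E_i}$. Then
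\[K_{\sY}+\sE=\pi^*(K_X+E+W),\qquad W=\sum_i\frac{\delta_i+1-e_i}{e_i}E_i\ge0 .\]
By Lemma~\ref{tame}, $W\ne0$.

Put $\kappa=k(\Gamma)$. All degrees below are taken over $\kappa$. Let $C_i\cong\PP^1_\kappa$ be the generic fibre of $E_i\to\Gamma$. It meets the other components of $E$ in $\nu_i\in\{1,2\}$ points. Since the two outer cones are nonsingular, the toric description gives
\[(K_X+E)\cdot C_i=\nu_i-2 .\]

Let $\sC$ be the normalization of the generic fibre of $\sE_i\to\Gamma$. It is a regular proper Deligne--Mumford curve over $\kappa$. Its degree over $C_i$ is $1/e_i$, because $\pi^*E_i=e_i\sE_i$ and $\pi$ has degree one. Let $\sP\subset\sC$ be the reduced preimage of the $\nu_i$ points.

By adjunction, $K_{\sY}+\sE_i$ pulls back to $\omega_{\sC}$ twisted by the conductor. The divisor $\sE-\sE_i$ pulls back to an effective divisor containing $\sP$. Therefore
\begin{equation}\label{adj}
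\frac{\nu_i-2+W\cdot C_i}{e_i}\ \ge\ \deg\omega_{\sC}(\sP).
\end{equation}

Let $C'$ be the coarse space of $\sC$, and let $P'$ be the reduced image of $\sP$. Let $\gamma$ be the order of the generic stabilizer of $\sC$, and put $m=[H^0(C',\OO):\kappa]$. Then $\deg\omega_{C'}\ge-2m$ and $\deg P'\ge\nu_im$. Since $C_i$ is geometrically integral, we also have
\[m\le\deg(C'\to C_i)=\gamma/e_i .\]

The map $\sC\to C'$ is generically \'etale. The inequality $\delta\ge e-1$ for its different gives
\[\deg\omega_{\sC}(\sP)\ \ge\ \frac{\deg\omega_{C'}(P')}{\gamma}\ \ge\ \frac{(\nu_i-2)m}{\gamma}\ \ge\ \frac{\nu_i-2}{e_i},\]
where the last step uses $\nu_i\le2$.

Comparing with \eqref{adj}, we get $W\cdot C_i\ge0$ for all $i$. The matrix $(E_j\cdot C_i)$ is negative definite and $W$ is effective. Hence $W=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
For (1), apply \S\ref{mod} to a point of $\PP^2$, and put $U=X-E$. A stack which is an isomorphism over $U$ has branch divisor supported on $E$. Lemma~\ref{force} excludes this.

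\medskip
\emph{The starting threefold.}
Fujino and Payne \cite{FP} constructed a smooth complete toric threefold $X_0$ on which every nef line bundle is trivial. This is a property of the fan, so it holds over $k$.

Let $C_1,\dots,C_l$ be the invariant curves. Nefness can be tested on them, so their classes generate the whole space of curve classes as a convex cone. Lemma~\ref{mori} attaches to $C_j$ a lower bound $-c_j$, which depends only on $T_{X_0}|_{C_j}$.

Put $X_0^\circ=X_0-\bigcup C_j$. Choose a rational point on each ray of the fan so that all these points are vertices of their convex hull. The face fan of this polytope defines a projective toric variety $X_1\subset\PP^N$. It contains $X_0^\circ$, with complement of codimension two.

A general curve section $\Gamma$ of $X_1$ is a smooth complete curve in $X_0^\circ$. On $X_0$ write
\[-[\Gamma]=\sum_j\lambda_j[C_j],\qquad\lambda_j\ge0 .\]
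Fix a positive integer $d\ge2\sum\lambda_jc_j$.

\medskip
\emph{The example.}
Choose disjoint general curve sections $\Gamma_1,\dots,\Gamma_m$ such that every form of degree $d$ vanishing on all of them vanishes on $X_1$. This is possible because each new general curve shrinks the space of such forms, until only those vanishing on $X_1$ remain.

Let $X\to X_0$ be the modification of \S\ref{mod} along every $\Gamma_i$, and put $U=X_0-\bigcup\Gamma_i$. Then $(X,U)$ is a complete good toroidal embedding. By Theorem~\ref{A} and its proof, $X$ is Zariski locally a quotient of a smooth variety by $\ZZ/p$.

\medskip
\emph{Non-existence of a stack.}
Suppose $X$ is the coarse space of a smooth separated Deligne--Mumford stack. Let $\Delta_0$ be the pushforward of its branch divisor to $X_0$, and let $S$ be the support of $\Delta_0$.

The map $X\to X_0$ is an isomorphism near each $C_j$. So Lemma~\ref{mori} gives $\Delta_0\cdot C_j\ge-c_j$. Since $S\le2\Delta_0$ and the curves $\Gamma$ move in a covering family,
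\[S\cdot\Gamma\le2\,\Delta_0\cdot\Gamma\le2\sum_j\lambda_jc_j\le d .\]
Thus the closure of $S\cap X_0^\circ$ in $X_1$ is a surface of degree at most $d$. It is cut out set-theoretically by forms of degree $d$, and one of these does not vanish on $X_1$.

By Lemma~\ref{force}, $S$ contains every $\Gamma_i$. This contradicts the choice of the $\Gamma_i$, and proves (2) for $n=3$.

For $n>3$ take $X\times\PP^{n-3}$. Lemma~\ref{force} shows that the pushforward of the branch divisor contains each $\Gamma_i\times\PP^{n-3}$. Lemma~\ref{mori} applies to $C_j\times\{t\}$ with the same constant $c_j$. Restricting that divisor to $X_0\times\{t\}$, for general $t$, gives the same contradiction. \qed

\begin{Remark}
Suppose the modification of \S\ref{mod} is performed on a \emph{projective} surface or threefold, along any finite set of disjoint centres. Then Theorem~\ref{D} applies, with $q=p$ and $D$ the union of the divisors $E_1$. So the surface of Theorem~\ref{C}(1) is the coarse space of a smooth Deligne--Mumford stack, although every such stack ramifies inside $U$.
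\end{Remark}

\end{document}
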